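# Kissing polytopes and the maximal determinant problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varepsilon(d,k)$ be the smallest distance between two disjoint lattice polytopes in $[0,k]^d$, and let $D_d$ be the largest determinant of a $d\times d$ matrix with entries $0$ and $1$. We prove that $1/\varepsilon(d,k)$ equals $D_dk^{d-1}$ up to a factor $d^{O(\log d)}$, for all $d$ and $k$. In particular $\varepsilon(d,k)=\bigl((2+o(1))/(k\sqrt d)\bigr)^{d-1}$ as $d\to\infty$, uniformly in $k$. For each fixed $d$ we identify the limit of $k^{d-1}\varepsilon(d,k)$. The construction also closes the exponential gap in the bounds of Alon and Vũ on inverses of $0/1$ matrices.

## 1. Introduction

A *lattice $(d,k)$-polytope* is the convex hull of a nonempty subset of $\{0,\dots,k\}^d$. Let $\varepsilon(d,k)$ be the least Euclidean distance between two disjoint such polytopes. Throughout, $d\ge2$ and $k\ge 1$, and all implied constants are absolute.

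### Previous results

Deza, Onn, Pokutta and Pournin [5] proved that $\varepsilon(d,k)\ge k^{-(2d-1)}d^{-3d/2}$. For fixed $k$, fixed $\alpha\in(0,1)$ and large $d$, they also proved
$$\varepsilon(d,k)\le k^{-d^\alpha}d^{-(1-\alpha)d^\alpha}.$$
Deza and Pournin [6] improved the lower bound to
$$\varepsilon(d,k)\ge k^{-(d-1)}d^{-d/2}.$$
Deza, Liu and Pournin [3, 4] found exact formulas for $d=2$ and $d=3$. These give $\varepsilon(2,k)\sim1/(\sqrt2\,k)$ and $\varepsilon(3,k)\sim 1/(2\sqrt2\,k^2)$.

A related quantity, going back to Graham and Sloane [8], is the largest absolute value $\chi(d)$ of an entry of the inverse of a $d\times d$ matrix with entries $0$ and $1$. Alon and Vũ [1] proved
$$d^{d/2}4^{-d-o(d)}\le\chi(d)\le d^{d/2}2^{-d+o(d)}.$$
By Corollary 6 below, this implies $\varepsilon(d,k)\le\varepsilon(d,1)\le 4^{d+o(d)}d^{-d/2}$. Their construction extends Håstad's construction of threshold gates with large weights [9], which reaches the sharp base $2$ when the number of variables is a power of two. For general $d$ the gap between the bases $2$ and $4$ remained; see the introduction of [6].

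### New results

Hadamard's bound states that
$$D_d\le H_d:=2^{-d}(d+1)^{(d+1)/2},$$
with equality when a Hadamard matrix of order $d+1$ exists. Put
$$K_d=\min\{\sqrt d\,D_d,\ \sqrt e\,H_d\}.$$

**Theorem 1.** *There is an absolute constant $C$ such that, for all $d\ge2$ and $k\ge1$,*
$$\frac1{K_d\,k^{d-1}}\le\varepsilon(d,k)\le\frac{d^{\,C\log d}}{D_d\,k^{d-1}}.$$
*Consequently, uniformly in $k$,*
$$\varepsilon(d,k)=\Bigl(\frac{2}{k\sqrt d}\Bigr)^{d-1}\exp\bigl(O(d^{0.525}\log d)\bigr).$$

The lower bound improves that of [6] by a factor of at least $2^d/(e\sqrt{d+1})$. The main work is in the upper bound. The larger error term in the second formula comes only from estimating $D_d$.

For large $k$ we obtain the leading constant. Let $\kappa_d$ be $(d-1)!$ times the largest $(d-1)$-dimensional volume of the convex hull of $d+1$ points of $[0,1]^d$ that lie in a common hyperplane.

**Theorem 2.** *There is an absolute constant $C_0$ such that, for $k\ge C_0d^{14}$,*
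$$\varepsilon(d,k)=\frac{1+O(d^{7/2}k^{-1/4})}{\kappa_d\,k^{d-1}}.$$
*Moreover $\sqrt2\,D_d\le\kappa_d\le K_d$, and $\kappa_4=3\sqrt2$.*

Thus $\varepsilon(4,k)\sim1/(3\sqrt2\,k^3)$. Whenever a Hadamard matrix of order $d+1$ exists, the two bounds on $\kappa_d$ differ by a factor of at most $\sqrt{e/2}<1.17$.

For small $k$, Theorem 1 rests on the following result. An integer matrix is *unimodular* if its determinant is $\pm1$.

**Theorem 3.** *There is an absolute constant $C$ with the following property. For $1\le k\le d^{15}$, some unimodular $d\times d$ matrix with entries in $\{0,\dots,k\}$ has an inverse with an entry of absolute value at least $d^{-C\log d}D_dk^{d-1}$.*

Cramer's rule gives $\chi(d)\le D_{d-1}\le D_d$. The case $k=1$ therefore yields, for all $d$,
$$\chi(d)=D_d\,d^{-O(\log d)}=d^{d/2}2^{-d+o(d)}.$$

Section 2 expresses $\varepsilon(d,k)$ through determinants. Sections 3 and 4 prove Theorems 3 and 2, and Section 5 deduces Theorem 1. We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|_\infty$ for the largest absolute value of an entry of a vector or matrix.

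## 2. A determinantal formula

A *configuration* is a tuple $v=(v_0,\dots,v_d)$ of points of $\mathbb R^d$. Let $y_j\in\mathbb R^{d+1}$ list the $j$th coordinates of these points, and put
$$\Delta(v)=\det(\mathbf 1,y_1,\dots,y_d).$$
This vanishes exactly when the points are affinely dependent.

Let $I$ be a nonempty proper subset of $\{0,\dots,d\}$, with indicator vector $\mathbf 1_I$. Define $c_I(v)\in\mathbb R^d$ by letting its $j$th coordinate be the above determinant with $y_j$ replaced by $\mathbf 1_I$. Put
$$G(v)=\max_I\|c_I(v)\|.$$
The function $G$ is translation invariant and homogeneous of degree $d-1$.

Let $v^{I,x}$ be obtained from $v$ by adding $x\in\mathbb R^d$ to each $v_i$ with $i\in I$. This replaces $y_j$ by $y_j+x_j\mathbf 1_I$, so
$$\Delta(v^{I,x})=\Delta(v)+c_I(v)\cdot x,\qquad c_I(v^{I,x})=c_I(v).\tag{1}$$
In particular $c_{\{i\}}(v)$ is the gradient of $\Delta$ with respect to $v_i$. By the base-times-height formula, it is normal to $\operatorname{conv}\{v_j:j\ne i\}$, and its length is $(d-1)!$ times the $(d-1)$-volume of that set.

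The next lemma includes the reduction to opposite faces of a simplex from [5, 6], which we reprove for completeness.

**Lemma 4.** *$\varepsilon(d,k)$ is the minimum of $|\Delta(v)|/G(v)$ over the configurations $v$ in $\{0,\dots,k\}^d$ with $\Delta(v)\ne0$.*

*Proof.* Let $v$ be such a configuration. Choose $I$ with $\|c_I(v)\|=G(v)$ and put
$$x=-\Delta(v)\,c_I(v)/G(v)^2.\tag{2}$$
By (1), $v^{I,x}$ has an affine dependence $z$, which we scale so that $\sum z_i=0$ and $\sum|z_i|=2$. Then
$$\Bigl\|\sum_i z_iv_i\Bigr\|=\Bigl|\sum_{i\in I}z_i\Bigr|\,\|x\|\le\frac{|\Delta(v)|}{G(v)}.$$
The vector $\sum z_iv_i$ is the difference of a point of $\operatorname{conv}\{v_i:z_i>0\}$ and a point of $\operatorname{conv}\{v_i:z_i\le0\}$. These are disjoint faces of a simplex, so $\varepsilon(d,k)\le|\Delta(v)|/G(v)$.

Conversely, let $P,Q$ attain $\varepsilon(d,k)$, with nearest points $p\in P$ and $q\in Q$. Write $p-q=\sum z_uu$, where $u$ runs over the vertices of $P$ and $Q$. We require the coefficients on $P$ to be nonnegative with sum $1$, and those on $Q$ to be nonpositive with sum $-1$. Choose such a $z$ with minimal support.

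The functional $\phi(x)=(p-q)\cdot x$ is minimized on $P$ at $p$ and maximized on $Q$ at $q$. Hence it equals $\phi(p)$ on the $P$-part of the support and $\phi(q)\neq\phi(p)$ on the $Q$-part. Any affine dependence of the support therefore sums to zero on each part. Adding a suitable multiple of it to $z$ would shrink the support. So the support is affinely independent.

Extend the support to a configuration $v$ in $\{0,\dots,k\}^d$ with $\Delta(v)\ne0$, and let $I$ index the $P$-part. Then $z$ is an affine dependence of $v^{I,q-p}$. By (1), $|\Delta(v)|\le G(v)\|p-q\|$. ∎

**Lemma 5.** *Every configuration $v$ in $[0,1]^d$ satisfies $|\Delta(v)|\le D_d$ and $G(v)\le K_d$.*

*Proof.* Since $\Delta$ is affine in each entry, $|\Delta|$ is maximized at a $0/1$ configuration. A symmetry of the cube moves $v_0$ to the origin, so $|\Delta|\le D_d$. Each coordinate of $c_I(v)$ is the value of $\Delta$ at a configuration in the cube. Hence $\|c_I(v)\|\le\sqrt d\,D_d$.

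Let $\bar y_j$ be the projection of $y_j$ to $\{\mathbf 1,\mathbf 1_I\}^\perp\cong\mathbb R^{d-1}$. Then $\|\bar y_j\|^2\le\|y_j-\frac12\mathbf 1\|^2\le(d+1)/4$. The parallelogram spanned by $\mathbf 1$ and $\mathbf 1_I$ has squared area $|I|(d+1-|I|)\le(d+1)^2/4$. The Cauchy–Binet formula and the AM–GM inequality for eigenvalues give
$$\|c_I(v)\|^2\le\frac{(d+1)^2}4\det\Bigl(\sum_j\bar y_j\bar y_j^T\Bigr)\le\frac{(d+1)^2}4\Bigl(\frac{d(d+1)}{4(d-1)}\Bigr)^{d-1}\le eH_d^2.\qquad∎$$

Since $\Delta$ is an integer on lattice configurations, Lemmas 4 and 5 prove the lower bound in Theorem 1.

**Corollary 6.** *If $U$ is a nonsingular $d\times d$ matrix with entries in $\{0,\dots,k\}$, then $\varepsilon(d,k)\le1/|U^{-1}|_\infty$.*

*Proof.* Let $v_0=0$ and let $v_1,\dots,v_d$ be the columns of $U$. Then $\Delta(v)=\det U$, and the coordinates of $c_{\{1\}}(v),\dots,c_{\{d\}}(v)$ are the cofactors of $U$. Apply Lemma 4. ∎

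## 3. Proof of Theorem 3

In this section $n$ exceeds a sufficiently large absolute constant, and $1\le k\le n^{16}$. For a nonsingular integer matrix $M$, let $s(M)$ be the maximum, over all primes $p$, of the corank of $M$ modulo $p$. Equivalently, $s(M)$ is the number of invariant factors greater than $1$ in the Smith normal form of $M$.

The construction has four steps.

1. Perturb a matrix of maximal determinant so that $s=O(\log n)$.
2. Append a few rows and columns so that $s=O(1)$.
3. Append a few more to get a unimodular matrix whose inverse has the previous determinant as an entry.
4. Replace the appended entries by $0/1$ blocks.

The device of tracking only the primes that divide a current determinant is used for random integer matrices in [10, 11]. Random low-rank perturbations are used to control invariant factors in [7]. We also need the following observation of Odlyzko [12].

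**Lemma 7.** *Suppose $x\in\mathbb F_p^h$ has independent coordinates, each taking any given value with probability at most $\rho$. Then $x$ lies in a given subspace of codimension at least $r$ with probability at most $\rho^r$.*

*Proof.* On the subspace, some $r$ coordinates are determined by the others. Condition on the others. ∎

We use twice that a nonzero integer of absolute value at most $2^{n^3}$ has at most $n^3$ prime divisors.

### Step 1: a large determinant with few invariant factors

Put $L=\lceil\ln(4n^3)\rceil$.

**Lemma 8.** *There is an $n\times n$ matrix $A$ with entries in $\{0,\dots,k\}$ such that*
$$|\det A|\ge n^{-8L}k^nD_n\qquad\text{and}\qquad s(A)\le8L+1.$$

*Proof.* Let $A_0$ be $k$ times a $0/1$ matrix of determinant $D_n$. For $j=1,\dots,n-8L$, put
$$\eta_j=\frac{L}{n-j+1}\le\frac18.$$
We obtain $A_j$ from $A_{j-1}$ by replacing column $j$ with a vector in $\{0,\dots,k\}^n$, in such a way that:

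- (a) $|\det A_j|\ge(1-4\eta_j)|\det A_{j-1}|$;
- (b) modulo every prime, the first $j$ columns of $A_j$ have rank at least $j-1$.

Let $f(x)=\sum f_ix_i$ be the determinant of $A_{j-1}$ with column $j$ replaced by $x$. Choose $x^*\in\{0,k\}^n$ maximizing $|f|$ on $[0,k]^n$. Then
$$|f(x^*)|\ge|\det A_{j-1}|,\qquad |f(x^*)|\ge\tfrac12\sum_i|f_i|.$$
Form a random vector $x$ by moving each coordinate of $x^*$ one unit inward, independently with probability $\eta_j$. Thus $0$ may become $1$, and $k$ may become $k-1$. We have
$$\mathbb E\,|f(x)-f(x^*)|\le\eta_j\sum_i|f_i|\le2\eta_j|f(x^*)|.$$
By Markov's inequality, (a) fails with probability at most $1/2$.

If $p\nmid\det A_{j-1}$, the first $j-1$ columns are independent modulo $p$. So (b) holds for $p$ whatever $x$ is.

There are at most $n^3$ other primes, since $0<|\det A_{j-1}|\le(kn)^n\le2^{n^3}$. For each of them, (b) follows by induction unless $x$ lies in the span of the first $j-1$ columns modulo $p$. The two possible values of each $x_i$ are distinct modulo $p$. By Lemma 7, this event has probability at most
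$$(1-\eta_j)^{n-j+1}\le e^{-L}\le\frac1{4n^3}.$$
The total failure probability is at most $3/4$, so a suitable $x$ exists.

Take $A=A_{n-8L}$. By (b), $s(A)\le8L+1$. Since $1-4\eta\ge e^{-8\eta}$ for $0\le\eta\le1/8$, the factors in (a) have product at least $\exp(-8L\sum_{r=2}^n1/r)\ge n^{-8L}$. ∎

Fix this matrix $A$. A *bordering* is a nonsingular integer matrix $M$ of order $h\ge n$ with upper left block $A$, together with positive integers $\ell_{n+1},\dots,\ell_h$ such that
$$|M_{ij}|<2^{\ell_{\max(i,j)}}\quad\text{whenever }\max(i,j)>n.$$
Its *cost* is $\sum_i\ell_i$.

A bordering of cost at most $n$ has order at most $2n$ and entries of absolute value at most $2^n$. Hence $|\det M|\le(2n2^n)^{2n}\le2^{n^3}$, and $\det M$ has at most $n^3$ prime divisors.

### Step 2: boundedly many invariant factors

**Lemma 9.** *Let $a\ge20$ be an integer, and let $M$ be a bordering of cost at most $n$ with $s(M)\le8a$. Then there is a bordering $M'$ with $s(M')\le6a$ and $|\det M'|\ge|\det M|$, whose cost exceeds that of $M$ by at most*
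$$12a+\frac{4\log_2(8n^3)}a.$$

*Proof.* Let $h$ be the order of $M$. Put
$$t=4a,\qquad\ell=2+\lceil\log_2(8n^3)/a^2\rceil.$$
Let $B$ be a random $h\times t$ matrix with independent entries uniform in $\{0,\dots,2^\ell-1\}$. Modulo a prime $p$, an entry takes any given value with probability at most $\rho_p=1/p+2^{-\ell}\le3/4$.

Fix a prime $p\mid\det M$, and compute ranks modulo $p$. Let $\nu\le8a$ be the corank of $M$, and let
$$u=\operatorname{rank}(M\ B)-\operatorname{rank}M.$$
Call $p$ *bad* if $u<\nu/2-a$.

If $p$ is bad, then $\nu>2a$, and therefore $\nu-u>2a$. Also $t-u>a$. So at least $a$ columns of $B$ each lie in the span of the preceding columns of $(M\ B)$, and each of these spans has codimension at least $2a$. Expose the columns in order, apply Lemma 7, and sum over the possible sets of $a$ columns. This gives
$$\Pr(p\text{ is bad})\le2^{4a}\rho_p^{2a^2}\le\rho_p^{a^2},$$
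where the last step uses $16(3/4)^a\le1$.

By considering whether $2^{-\ell}\le1/(2p)$, we get $\rho_p\le\max\{3/(2p),2^{2-\ell}\}$. The probability that some prime divisor of $\det M$ is bad is thus at most
$$\sum_{p}\Bigl(\frac3{2p}\Bigr)^{400}+n^3\,2^{-(\ell-2)a^2}\le\frac18+\frac18.$$
Fix $B$ with no bad prime. The same argument for $M^T$ gives a $t\times h$ matrix $B'$, with entries in the same range, such that
$$u'=\operatorname{rank}\begin{pmatrix}M\\B'\end{pmatrix}-\operatorname{rank}M\ge\nu/2-a$$
for every $p\mid\det M$. Put
$$M'=\begin{pmatrix}M&B\\B'&\operatorname{diag}(z_1,\dots,z_t)\end{pmatrix},\qquad z_i\in\{-1,1\}.$$
The determinant of $M'$ is affine in each $z_i$, and the coefficient of $z_1\cdots z_t$ is $\det M$. So the average of $z_1\cdots z_t\det M'$ over all signs is $\det M$. Choose signs with $|\det M'|\ge|\det M|$.

If $p\nmid\det M$, then $M'$ has corank at most $t=4a$ modulo $p$. Now let $p\mid\det M$. Some $u'$ rows of $B'$ are independent modulo the row space of $M$. The corresponding rows of $M'$ are then independent modulo the row space of $(M\ B)$. Hence
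$$\operatorname{rank}M'\ge h-\nu+u+u'\ge h-2a,$$
and the corank is at most $t+2a=6a$. The added cost is $t\ell$, which is within the stated bound. ∎

Start with $M=A$ and $a=L+1$. While $a\ge20$, apply Lemma 9 and replace $a$ by $\lceil3a/4\rceil\le4a/5$. The values of $a$ used decrease geometrically, so $\sum a=O(\log n)$ and $\sum1/a=O(1)$. The total cost is therefore $O(\log n)$. In particular it stays below $n$, as Lemma 9 requires. We obtain a bordering $M$ with
$$\operatorname{cost}(M)=O(\log n),\qquad s(M)\le152,\qquad|\det M|\ge|\det A|.\tag{3}$$

### Step 3: moving the determinant into the inverse

**Lemma 10.** *There is a unimodular bordering $N$ of cost $O(\log n)$ with $|N^{-1}|_\infty\ge|\det A|$.*

*Proof.* Take $M$ as in (3), of order $h$, and put $s=152$. Both $h$ and $|M|_\infty$ are $n^{O(1)}$. By the Smith normal form,
$$M=V\operatorname{diag}(g_1,\dots,g_s,1,\dots,1)\,W,$$
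where $V,W$ are unimodular and the positive integers $g_i$ have product $|\det M|$. Let $B_0$ consist of the first $s$ columns of $V$, and $B_0'$ of the first $s$ rows of $W$. Then
$$B_0'M^{-1}B_0=\Gamma:=\operatorname{diag}(1/g_1,\dots,1/g_s).$$

Write $M^{-1}B_0=R+F$ and $B_0'M^{-1}=R'+F'$, where $R,R'$ are integral and $F,F'$ have entries in $[0,1)$. The matrices
$$B=MF=B_0-MR,\qquad B'=F'M=B_0'-R'M$$
are integral. So is
$$B'M^{-1}B-\Gamma=-B_0'R-R'B_0+R'MR.$$
The entries of $B$, of $B'$ and of $B'M^{-1}B=F'MF$ have absolute value at most $h^2|M|_\infty=n^{O(1)}$.

Let $J$ be the $s\times s$ matrix with ones on the superdiagonal and zeros elsewhere. Define the integer matrix
$$N=\begin{pmatrix}M&B\\B'&B'M^{-1}B-\Gamma+J\end{pmatrix}.$$
The Schur complement of $M$ in $N$ is the bidiagonal matrix $J-\Gamma$, with determinant $\pm1/(g_1\cdots g_s)$. Hence $\det N=\pm1$. The lower right block of $N^{-1}$ is $(J-\Gamma)^{-1}$, whose $(1,s)$ entry is $\pm g_1\cdots g_s=\pm\det M$.

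We appended $152$ rows and columns with entries of size $n^{O(1)}$, so the cost remains $O(\log n)$. ∎

### Step 4: removing large and negative entries

This step is a matrix form of the usual repeated-doubling construction.

**Lemma 11.** *Let $N$ be a bordering of cost $\gamma$. There is a square matrix $U$ of order at most $n+9\gamma$, with entries in $\{0,\dots,k\}$, such that $\det U=\det N$ and $N^{-1}$ is a submatrix of $U^{-1}$.*

*Proof.* Let $h\le n+\gamma$ be the order of $N$, and let $A'$ be $A$ padded with zeros to order $h$. Then
$$N=A'+\sum_{i=n+1}^h\bigl(r_ie_i^T+e_i(r_i')^T\bigr),$$
where the $e_i$ are the standard unit vectors and $r_i,r_i'\in\mathbb Z^h$ have entries of absolute value less than $2^{\ell_i}$.

Fix $i$, write $\ell=\ell_i$, and consider
$$y=(1,-1,1,-1,\ 2,-2,2,-2,\ \dots,\ 2^{\ell-1},-2^{\ell-1},2^{\ell-1},-2^{\ell-1})^T\in\mathbb Z^{4\ell}.$$
Every entry after the first is minus the sum of one or two earlier entries. Thus $Ty=e_1$ for some lower triangular $0/1$ matrix $T$ with unit diagonal. By binary expansion, there is a $0/1$ matrix $B$ with $By=-r_i$. With the $4\ell\times h$ matrix $B'=e_1e_i^T$, we get
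$$r_ie_i^T=-BT^{-1}B'.$$
Transposing gives a representation of the same kind for $e_i(r_i')^T$.

Over all these terms, place the matrices $B$ side by side to form $\mathbf B$. Stack the matrices $B'$ to form $\mathbf B'$, and let $\mathbf T$ be the direct sum of the matrices $T$. Then $\mathbf T$ has order $8\gamma$ and determinant $1$, and $N=A'-\mathbf B\mathbf T^{-1}\mathbf B'$. By the Schur complement formulas,
$$U=\begin{pmatrix}A'&\mathbf B\\\mathbf B'&\mathbf T\end{pmatrix}$$
has determinant $\det N$, and the upper left block of $U^{-1}$ is $N^{-1}$. ∎

*Proof of Theorem 3.* Lemmas 8, 10 and 11 give a unimodular matrix $U$ with entries in $\{0,\dots,k\}$ and
$$|U^{-1}|_\infty\ge n^{-8L}k^nD_n.$$
Its order is at most $n+C_1\log n$ for an absolute constant $C_1$.

For large $d$, take $n=d-\lceil C_1\log d\rceil$, so that $k\le d^{15}\le n^{16}$. Bring $U$ to order $d$ by a direct sum with an identity matrix. Laplace expansion gives $D_d\le d^{d-n}D_n$. Therefore
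$$|U^{-1}|_\infty\ge d^{-8L}(kd)^{-(d-n)}k^dD_d\ge d^{-O(\log d)}D_dk^{d-1}.$$
Only finitely many pairs $(d,k)$ remain. For them the identity matrix works once $C$ is large enough. ∎

## 4. Proof of Theorem 2

### The constant $\kappa_d$

We first show that
$$\kappa_d=\max\{G(v):v\text{ is a configuration in }[0,1]^d,\ \Delta(v)=0\}.\tag{4}$$
By linearity, $c_I=\sum_{i\in I}c_{\{i\}}$ and $\sum_ic_{\{i\}}=0$. If $v$ lies in a hyperplane, all the vectors $c_{\{i\}}(v)$ are normal to it. Hence
$$G(v)=\frac12\sum_i\|c_{\{i\}}(v)\|=\frac{(d-1)!}2\sum_i\operatorname{vol}_{d-1}\operatorname{conv}\{v_j:j\ne i\}.$$
The last sum is the surface area of a flattened simplex. By continuity of surface area on compact convex sets, it equals $2\operatorname{vol}_{d-1}\operatorname{conv}(v)$. This proves (4). Lemma 5 now gives $\kappa_d\le K_d$.

Next take a $0/1$ configuration with $|\Delta|=D_d$, and write its vector $y_d$ as $\mathbf 1_I$. Replace $y_d$ by $y_1$. The new configuration has $\Delta=0$, and the first and last coordinates of its vector $c_I$ both have absolute value $D_d$. So $\kappa_d\ge\sqrt2\,D_d$.

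### The lower bound

Let $v$ attain the minimum in Lemma 4, and take $I$ and $x$ as in (2). Then $\|x\|=\varepsilon(d,k)\le1$. So $v^{I,x}$ lies in a translate of $[0,k+1]^d$ and has $\Delta=0$. By (1) and (4),
$$G(v)=\|c_I(v^{I,x})\|\le\kappa_d(k+1)^{d-1}.$$
Therefore
$$\varepsilon(d,k)\ge\frac1{\kappa_d(k+1)^{d-1}}\ge\frac{1-d/k}{\kappa_dk^{d-1}}.$$

### The upper bound

We approximate an optimal flat configuration by a rescaled lattice simplex with $|\Delta|=1$.

**Lemma 12.** *Let $Y$ be a real $d\times d$ matrix with last column zero and $|Y|_\infty\le1$. For every integer $t\ge1$ there is a unimodular matrix $U$ with $|U-t^2Y|_\infty\le2dt$.*

*Proof.* Let $Y_j$ be column $j$ of $Y$. The point $tY_j$ lies in a unit lattice cube inside $[-t,t]^d$, and no proper subspace contains all the vertices of that cube. So we can successively choose linearly independent $x_1,\dots,x_d\in\mathbb Z^d$ with $|x_j|_\infty\le t$ and $|x_j-tY_j|_\infty\le1$.

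Choose a basis $b_1,\dots,b_d$ of $\mathbb Z^d$ such that, for each $j$, the vectors $b_1,\dots,b_j$ form a basis of $\mathbb Z^d\cap\operatorname{span}(x_1,\dots,x_j)$. Write $b_j=\sum_{i\le j}\theta_{ij}x_i$. Here $\theta_{jj}$ is the reciprocal of a nonzero integer. Subtracting integer multiples of $x_1,\dots,x_{j-1}$ from $b_j$, we may assume that all $|\theta_{ij}|\le1$. Then $|b_j|_\infty\le dt$.

Let $U$ have the columns
$$u_j=tx_j+b_{j+1}\quad(j<d),\qquad u_d=b_1.$$
Since $x_j\in\mathbb Zb_1+\dots+\mathbb Zb_j$, the sequence $u_d,u_1,\dots,u_{d-1}$ arises from $b_1,\dots,b_d$ by a triangular integer transformation with unit diagonal. So $U$ is unimodular, and $|U-t^2Y|_\infty\le t+dt$. ∎

Let $v$ attain the maximum in (4). The matrix $X$ with columns $X_i=v_i-v_0$ is singular. After relabeling, $X_d=\sum_{i<d}\lambda_iX_i$ with all $|\lambda_i|\le1$. Thus $X=YZ^T$, where
$$Y=(X_1,\dots,X_{d-1},0),\qquad Z=\begin{pmatrix}\mathrm{Id}_{d-1}&0\\\lambda^T&0\end{pmatrix}.$$

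Put $t=\lfloor k^{1/4}\rfloor-5d^2$. If $C_0$ is large enough, then $t\ge d$. Apply Lemma 12 to $Y$ and $Z$ to get $U_1$ and $U_2$. The unimodular matrix $U=U_1U_2^T$ satisfies
$$|U-t^4X|_\infty\le4d^2t^3+4d^3t^2\le8d^2t^3.$$
Put $R=9d^2t^3$, and define lattice points by
$$w_0=\lfloor t^4v_0\rfloor+R\mathbf 1,\qquad w_i=w_0+Ue_i\quad(1\le i\le d),$$
where the floor is taken coordinatewise. Then $|\Delta(w)|=1$, and $|w_i-t^4v_i-R\mathbf 1|_\infty\le R$ for all $i$. Since $t^4+2R\le(t+5d^2)^4\le k$, all the $w_i$ lie in $[0,k]^d$. Moreover,
$$\delta:=\max_i|w_i/k-v_i|_\infty\le\frac{2R+k-t^4}k=O(d^2k^{-1/4}).$$

Pass from $v$ to $w/k$ by changing one vector $y_j$ at a time. Each change is $\delta$ times a difference of two vectors in $[0,1]^{d+1}$. By multilinearity and Lemma 5, it alters each coordinate of each $c_I$ by at most $2\delta D_d$. Using $D_d\le\kappa_d$, we get
$$G(w/k)\ge\kappa_d-2d^{3/2}\delta D_d\ge\kappa_d\bigl(1-O(d^{7/2}k^{-1/4})\bigr).$$
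If $C_0$ is large enough, the last factor is at least $1/2$. Lemma 4 then gives
$$\varepsilon(d,k)\le\frac1{G(w)}\le\frac{1+O(d^{7/2}k^{-1/4})}{\kappa_dk^{d-1}}.$$

### Dimension four

We use the classical values $D_3=2$ and $D_4=3$. We already know that $\kappa_4\ge3\sqrt2$. It remains to show that $\|c_I(v)\|^2\le18$ for every $v$ in $[0,1]^4$.

Since $c_I$ is affine in each $y_j$, we may assume that $v$ is a $0/1$ configuration. Replacing $I$ by its complement only changes the sign of $c_I$, so we may assume $|I|\le2$. If $|I|=1$, each coordinate of $c_I(v)$ has absolute value at most $D_3$, and $\|c_I(v)\|^2\le16$.

Now let $I=\{0,1\}$. Then $\|c_I(v)\|^2$ is the sum of the squared $3\times3$ minors of the $4\times3$ matrix with columns $v_1-v_0$, $v_3-v_2$, $v_4-v_2$. Each row of this matrix lies in the convex hull of the vectors $\pm(\sigma,\tau)$ with
$$\sigma\in\{-1,1\},\qquad\tau\in\{(1,0),(0,1),(-1,-1)\}.$$
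The sum of squared minors is convex and even in each row. So we may assume that each row has the form $(\sigma,\tau)$.

Three rows with distinct $\tau$ have a minor equal, up to sign, to the sum of their values $\sigma$. Three rows that include $(\sigma,\tau)$ and $(\sigma',\tau)$ have a minor of absolute value at most $|\sigma-\sigma'|\le2$.

If some value of $\tau$ is absent, the sum is therefore at most $16$. Otherwise exactly one value of $\tau$ is repeated, say with signs $\sigma,\sigma'$. The other two signs add up to some $b$ with $|b|\le2$, and the sum is at most
$$2(\sigma-\sigma')^2+(\sigma+b)^2+(\sigma'+b)^2\le18.$$
This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1 and consequences

The lower bound was proved in Section 2. For $k\le d^{15}$, the upper bound follows from Theorem 3 and Corollary 6. For $k\ge C_0d^{14}$, Theorem 2 gives the stronger estimate $\varepsilon(d,k)=O(1/(D_dk^{d-1}))$. Only finitely many pairs satisfy $d^{15}<k<C_0d^{14}$, and these are covered by increasing $C$.

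It remains to estimate $D_d$. Paley's constructions [13] give a Hadamard matrix of order $2(p+1)$ for every odd prime $p$. By Baker, Harman and Pintz [2], the interval $[x-x^{0.525},x]$ contains a prime for all large $x$. So there is $d'\le d$ with $d-d'=O(d^{0.525})$ and $D_{d'}=H_{d'}$. Since $D_{d'}\le D_d\le H_d$,
$$D_d=(\sqrt d/2)^{d-1}\exp\bigl(O(d^{0.525}\log d)\bigr).$$
This gives the second formula of Theorem 1. ∎

**Facial distance.** The facial distance of a polytope is the least distance between a proper face and the convex hull of the remaining vertices. These two sets are disjoint, and the proof of Lemma 4 shows that $\varepsilon(d,k)$ is attained by opposite faces of a simplex. So the least facial distance of a lattice $(d,k)$-polytope equals $\varepsilon(d,k)$. Theorems 1 and 2 apply to it verbatim, which sharpens [5, Theorem 1.3].

**Vertex–facet distance.** In a simplex $v$, the distance from $v_i$ to the hyperplane of the opposite facet is $|\Delta(v)|/\|c_{\{i\}}(v)\|$. By Lemma 5 and Theorem 3, its minimum over all $d$-dimensional $0/1$ simplices lies between $1/K_d$ and $d^{C\log d}/D_d$. It therefore equals $2^{d+o(d)}d^{-d/2}$, improving the upper bound $4^{d+o(d)}d^{-d/2}$ of [1].

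We do not know whether the factor $d^{C\log d}$ in Theorem 1 can be replaced by a polynomial in $d$ when $k$ is small.
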